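\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=23mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\surp}{surp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short route from small eigenvalues to large cliques,\\ and to Chowla's cosine problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Jin, Milojevi\'c, Tomon and Zhang proved that for $\gamma<1/10$ and large $d$, a graph of average degree $d$ with smallest eigenvalue at least $-d^{\gamma}$ has a clique of size $d^{1-4\gamma}$. We give a short, self-contained proof, in which one trace inequality and one extremal choice of subgraph replace their eigenvalue recursion and three densification arguments. They used this theorem to obtain the exponent $1/10-o(1)$ in Chowla's cosine problem. For that result we give a separate proof of less than a page, which shows that every finite set $A$ of positive integers satisfies
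$$\min_{x}\sum_{a\in A}\cos(ax)\leq -\tfrac15|A|^{1/6}.$$
\end{abstract}

\section{Introduction}

Restrictions on the eigenvalues of a graph often force combinatorial structure. A basic example is that the smallest adjacency eigenvalue $\lambda_n$ is at least $-1$ exactly when the graph is a disjoint union of cliques. Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ} discovered that large cliques persist even when $|\lambda_n|$ is allowed to be a small power of the average degree. They applied this to Chowla's cosine problem, and their methods also gave large cuts in graphs without large cliques.

The purpose of this paper is to give much simpler proofs of their clique theorem and their cosine bound, with no loss in the exponents. The two proofs are independent, and use only elementary linear algebra, Parseval's identity, and the inequalities of H\"older and Jensen. The theorem on cuts follows as a corollary. We do not revisit the stability theorems of \cite{JMTZ}.

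\subsection{Chowla's cosine problem}

Chowla \cite{Chowla} conjectured in 1965 that for a finite set $A$ of positive integers, the function $\sum_{a\in A}\cos(ax)$ takes a value below $-\Omega(|A|^{1/2})$. The work of Roth \cite{Roth}, Bourgain \cite{Bourgain} and Ruzsa \cite{Ruzsa} led to the bound $-\exp(\Omega(\sqrt{\log|A|}))$. Polynomial bounds were found independently in \cite{JMTZ}, with exponent $1/10-o(1)$, and by Bedert \cite{Bedert}, whose paper gives $1/12$ by a five-page argument and $1/5-o(1)$ with more work. Yip \cite{Yip} pushed the spectral method to $1/6.43$. Building on Bedert's approach, Shankar reached $1/5$ in \cite{Shankar1} and then $1/4-o(1)$ in \cite{Shankar2}.

The following bound is weaker than these records, but it implies \cite[Theorem 1.1]{JMTZ} and has a very short proof.

\begin{theorem}\label{thm:chowla}
Every nonempty finite set $A$ of positive integers satisfies
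$$\min_{x\in[0,2\pi]}\sum_{a\in A}\cos(ax)\leq-\tfrac15|A|^{1/6}.$$
\end{theorem}

\subsection{Smallest eigenvalue}

The link between the smallest eigenvalue and cliques goes back to Hoffman \cite{Hoffman}, who treated bounded $|\lambda_n|$. The central result of \cite{JMTZ}, their Theorem 1.2, allows $|\lambda_n|$ to grow polynomially. We state it for the maximum degree, which covers graphs of average degree $d$.

\begin{theorem}\label{thm:clique}
Fix $\gamma\in(0,1/10)$, and let $d$ be large enough in terms of $\gamma$. If a graph has a vertex of degree at least $d$ and no eigenvalue below $-d^{\gamma}$, then it has a clique on at least $d^{1-4\gamma}$ vertices.
\end{theorem}

The original proof establishes and solves a recursion for the sums of eigenvalues above a threshold, and then raises the density in three different ways. It reaches constant density by counting triangles after regularizing the degrees. It reaches density $1-o(1)$ through low-rank approximation, a regularity partition and a removal lemma. Finally, it gets polynomially close to density $1$ using balanced subgraphs and triple Hadamard products. Yip \cite{Yip} obtained better exponents in the applications by refining the recursion and analysing an iterated passage to neighbourhoods. Our proof has no recursion, and a single lemma does all the densification.

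\subsection{Maximum cut}

The \emph{surplus} $\surp(G)$ of a graph $G$ with $m$ edges is the size of its largest cut minus $m/2$. In \cite{JMTZ}, the next result needs a surplus version of each step described above. Janzer, Tomon and Yip \cite{JTY} have since shown how to transfer eigenvalue bounds to the surplus directly, so it is now a quick consequence of Theorem~\ref{thm:clique}.

\begin{theorem}[{\cite[Theorem 1.3]{JMTZ}}]\label{thm:cut}
Let $\delta>0$ and $\eps=\min\{\delta/14,1/100\}$. For large $m$, every graph with $m$ edges and clique number less than $m^{1/2-\delta}$ has surplus at least $m^{1/2+\eps}$.
\end{theorem}

\section{Proof overview and organization}

We begin with Theorem~\ref{thm:chowla}, proved in Section~\ref{sec:chowla}. Let $D=A\cup-A$. Bedert \cite{Bedert} showed that if the cosine sum is never very negative, then $D\cap(D+t)$ is almost symmetric about $0$. Shankar \cite{Shankar1} combined this with a count over all $t$ and with an inequality of Roth \cite{Roth}. We keep this outline, as well as Bedert's observation that $|X|\le|X|*|X|$ when $X$ has Fourier coefficients in $\{0,1\}$. The pointwise bound on $|X|$ that we start from also appears, in a variant form, in \cite{Shankar2}. The simplification is in the proof of almost symmetry. Bedert builds auxiliary trigonometric polynomials with a gap between their coefficients. We instead integrate against the shifted cosine sum itself, and find that the inequality $\re X\le|X|$ is nearly an equality.

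For Theorem~\ref{thm:clique}, let $M$ be the adjacency matrix plus $\lambda I$, where $\lambda=d^\gamma$. As in \cite{JMTZ}, we exploit that $M$ is positive semidefinite and agrees with its entrywise square off the diagonal. Our main lemma (Section~\ref{sec:main}) extracts from this a bound on the diagonal of a fractional power $M^q$, where $1<q<2$. It takes the place of the recursion \cite[Lemma 6.3]{JMTZ}, and we have not seen it elsewhere.

Here is the heuristic for how it is used. Take an $n$-vertex regular graph of density $p$, with $n$ much larger than $\lambda$, and let $\mu_i$ be the eigenvalues of $M$. Then $\sum(\mu_i/n)^2\approx p$, and the main lemma gives $\sum(\mu_i/n)^q\le1+o(1)$. H\"older's inequality now bounds $\sum(\mu_i/n)^3$ from below, and shows that a typical neighbourhood has density at least about $p^{(q-1)/(2-q)}$. For $q<3/2$ this exceeds $p$. No constant factor is lost, so the gain continues until $p$ is very close to $1$.

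In Section~\ref{sec:dens} we make this rigorous by considering a subgraph that maximizes a combination of size and density, a device also used in \cite[Lemma 7.3]{JMTZ}. The main lemma is a mean square bound over the vertices, and this lets us handle irregular graphs directly. Section~\ref{sec:cliques} then finds the clique in three steps.
\begin{description}
\item[Step 1.] A neighbourhood has density at least $1/(2\lambda)$. This is Phase 0 of \cite{JMTZ}.
\item[Step 2.] The densification lemma, applied twice, gives many vertices of density $1-o(1/\lambda)$.
\item[Step 3.] At this density, the Cauchy--Schwarz inequality leaves at most $4\lambda^2$ non-neighbours per vertex in a large subset, where a clique can be picked greedily.
\end{description}

\section{Chowla's cosine problem}\label{sec:chowla}

In this section, integrals and convolutions are taken with respect to the uniform probability measure on $\mathbb{R}/2\pi\mathbb{Z}$, and $e_j(x)=e^{ijx}$.

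\begin{proof}[Proof of Theorem~\ref{thm:chowla}]
Let $D=A\cup-A$ and $F=\sum_{j\in D}e_j=2\sum_{a\in A}\cos(ax)$. Put $K=-\min F$ and $P=F+K$. Since $P\geq0$ has a Fourier coefficient equal to $1$, we have $K=\int P\geq1$.

\begin{claim}\label{claim:boundary}
For each $t\in A$, at most $60K^5$ elements $a\in D$ satisfy $a-t\in D$ and $a+t\notin D$.
\end{claim}

\begin{proof}
Let $E=D\cap(D+t)$. Then $-E=D\cap(D-t)$, so we have to bound $|E\setminus(-E)|$. Set $X=\sum_{j\in E}e_j$ and $h=|X|$. Comparing Fourier coefficients gives $P*(e_tP)=X+K(1+e_t)$ and $P*P=F+K^2$. As $|P*(e_tP)|\le P*P$, we obtain
$$h\le F+K^2+2K\le P+2K^2,\qquad\text{and so}\qquad\int h\le3K^2.$$
Also $X=X*X$, which implies $h\le h*h$. Therefore, by Parseval's identity,
$$\int hP\le\int(h*h)P=K\,\widehat h(0)^2+\sum_{j\in D}\widehat h(j)^2\le9K^5+\int h^2=9K^5+|E|.$$
On the other hand, $\int XP=|E|$ and $\int X=0$, because $E\subseteq D$. Hence the nonnegative function $g=h-\re X$ satisfies $\int gP\le9K^5$ and $\int g\le3K^2$. Finally, $(\im X)^2=g\,(h+\re X)\le2g\,(P+2K^2)$, so Parseval's identity gives
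\[\tfrac12|E\setminus(-E)|=\tfrac14|E\triangle(-E)|=\int(\im X)^2\le18K^5+12K^4\le30K^5.\qedhere\]
\end{proof}

Let $s$ be the number of pairs $(a,t)\in A^2$ with $a+t\in A$. Exactly $2s$ pairs $(a,t)\in A^2$ have $a-t\in D$, so at least $s$ of them have $a-t\in D$ and $a+t\notin D$. Thus Claim~\ref{claim:boundary} gives $s\le60K^5|A|$. Since $\int F^3=6s$ and $\int FP=\int F^2=2|A|$, the Cauchy--Schwarz inequality yields
$$4|A|^2=\Big(\int FP\Big)^2\le\int P\cdot\int F^2P=K\big(6s+2K|A|\big)\le362K^6|A|.$$
Hence $|A|\le91K^6\le(5K/2)^6$. The minimum of the cosine sum is $-K/2$, so we are done.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a graph on $n$ vertices. We write $N(x)$ and $d_x$ for the neighbourhood and degree of a vertex $x$, and $e(U)$ for the number of edges inside $U$. The \emph{density} of $G$ is $2e(G)/n^2$. The symbol $\E$ denotes the average over the vertices.

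Suppose that $\lambda\ge1$ and that $G$ has no eigenvalue below $-\lambda$. Equivalently, the matrix $M=A_G+\lambda I$ is positive semidefinite, where $A_G$ is the adjacency matrix. This property passes to induced subgraphs. The Cauchy--Schwarz inequality for the form $M$ shows that every vector $w$ and vertex $x$ satisfy
\begin{equation}\label{eq:cs}
(Mw)_x^2\le\lambda\cdot w^TMw.
\end{equation}
Let $M=\sum_i\mu_iu_iu_i^T$ be the spectral decomposition. For real $s>0$, define the \emph{moments}
$$m_s(x)=n^{1-s}(M^s)_{xx}=n\sum_i(\mu_i/n)^su_i(x)^2.$$
Expanding $M^2$ and $M^3$ gives
\begin{equation}\label{eq:moments}
m_2(x)=\frac{d_x+\lambda^2}{n}\qquad\text{and}\qquad m_3(x)=\frac{2e(N(x))+3\lambda d_x+\lambda^3}{n^2}.
\end{equation}

We also use H\"older's inequality for traces: if $R,S$ are positive semidefinite and $q>1$, then
\begin{equation}\label{eq:holder}
\tr(RS)\le(\tr R^q)^{1/q}\big(\tr S^{q/(q-1)}\big)^{1-1/q}.
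\end{equation}
Indeed, $\tr(RS)=\sum_{i,j}c_{ij}r_is_j$, where $r_i,s_j$ are the eigenvalues and $c_{ij}$ are the squared inner products of the corresponding orthonormal eigenvectors. The matrix $(c_{ij})$ is doubly stochastic, so (\ref{eq:holder}) is the usual H\"older inequality with weights $c_{ij}$.

\section{Main lemma}\label{sec:main}

\begin{lemma}\label{lem:main}
Let $\lambda\ge1$ and $1<q<2$, and let $G$ be an $n$-vertex graph with no eigenvalue below $-\lambda$. Then
$$\big(\E\,m_q^2\big)^{1/2}\le1+\eta,\qquad\text{where }\eta=q\lambda^{2q}n^{1-q}.$$
\end{lemma}

\begin{proof}
Write $L=(\E\,m_q^2)^{1/2}$, and note that $\tr M^q=n^q\,\E\,m_q\le n^qL$. Let $v_x$ be the columns of $M^{1/2}$, and put
$$R=\sum_x(v_x\otimes v_x)(v_x\otimes v_x)^T.$$
The nonzero eigenvalues of $R$ are those of the Gram matrix of the vectors $v_x\otimes v_x$. This Gram matrix has entries $M_{xy}^2$, so it equals $M+(\lambda^2-\lambda)I$. Its eigenvalues $\nu_i=\mu_i+\lambda^2-\lambda$ have average $\lambda^2$. Using the convexity of $t^q$ and then the concavity of $t^{q-1}$, we get
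$$\tr R^q=\sum_i\nu_i^q\le\sum_i\big(\mu_i^q+q\lambda^2\nu_i^{q-1}\big)\le\tr M^q+q\lambda^{2q}n\le n^q(L+\eta).$$
Now apply (\ref{eq:holder}) with $S=M^{q-1}\otimes M^{q-1}$. We have $\tr S^{q/(q-1)}=(\tr M^q)^2$ and $v_x^TM^{q-1}v_x=(M^q)_{xx}$, so
$$n^{2q-1}L^2=\sum_x\big((M^q)_{xx}\big)^2=\tr(RS)\le\big(n^q(L+\eta)\big)^{1/q}\big(n^qL\big)^{2-2/q}.$$
This simplifies to $L^2\le L+\eta$, which implies $L\le1+\eta$.
\end{proof}

\section{Densification}\label{sec:dens}

\begin{lemma}\label{lem:dens}
Let $q\in(1,2)$ and $\beta\in(0,1)$ satisfy
\begin{equation}\label{eq:param}
2\beta(2-q)\le1<(1+\beta)(2-q).
\end{equation}
There is $C=C(q,\beta)\geq1$ such that the following holds for $\lambda\ge C$. Let $G$ be a graph with $n_0$ vertices, density $p_0\ge1/(2\lambda)$, and no eigenvalue below $-\lambda$. Then $G$ has an induced subgraph with $n\ge p_0^{1/(1-\beta)}n_0$ vertices and density at least $1-C\lambda^{2q}n^{1-q}$.
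\end{lemma}

\begin{proof}
Choose a nonempty set $U\subseteq V(G)$ maximizing $2e(U)/|U|^{1+\beta}$, and let $H=G[U]$ have $n$ vertices and density $p$. The maximum equals $pn^{1-\beta}$ and is at least $p_0n_0^{1-\beta}$. Hence $n\ge p_0^{1/(1-\beta)}n_0$ and $p\ge p_0$. From now on, degrees, neighbourhoods, moments and averages refer to $H$. Put
$$r=\E\,m_2=p+\lambda^2/n.$$

Deleting a vertex of degree less than $pn/2$ would raise the average degree, contradicting maximality. So every vertex has $m_2\ge p/2\ge1/(4\lambda)$, and therefore $m_2^\beta\ge3/\lambda$ if $C$ is large. Maximality also gives $2e(N(x))\le pn^{1-\beta}d_x^{1+\beta}$. By (\ref{eq:moments}), at every vertex we have
$$m_3\le p\,m_2^{1+\beta}+\frac{3\lambda}{n}\,m_2\le r\,m_2^{1+\beta}.$$
Since $2(3-q)=q+3(2-q)$, H\"older's inequality gives $m_2^{3-q}\le m_q\,m_3^{2-q}$. Consequently,
$$m_2\le m_q\,(m_3/m_2)^{2-q}\le r^{2-q}\,m_q\,m_2^{\beta(2-q)}.$$
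Average this over the vertices. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:main}, and Jensen's inequality, which applies as $2\beta(2-q)\le1$, we get
$$r\le r^{2-q}\big(\E\,m_q^2\big)^{1/2}\big(\E\,m_2^{2\beta(2-q)}\big)^{1/2}\le(1+\eta)\,r^{(1+\beta)(2-q)}.$$
Let $\kappa=(1+\beta)(2-q)-1>0$. Then $r\ge(1+\eta)^{-1/\kappa}\ge1-\eta/\kappa$. As $\lambda^2/n\le\eta$, we conclude that $p\ge1-(1+1/\kappa)\eta$, where $\eta=q\lambda^{2q}n^{1-q}$.
\end{proof}

\section{Large cliques from small eigenvalues or surplus}\label{sec:cliques}

The last ingredient is a robust form of the fact that a vertex cannot split a large clique evenly; compare \cite{Hoffman} and \cite[Claim 3.3]{JMTZ}.

\begin{lemma}\label{lem:split}
Let $\lambda\ge1$, and let $G$ have no eigenvalue below $-\lambda$. Let $X$ be a set of neighbours and $Y$ a set of non-neighbours of a vertex $x\notin Y$. If at most $|X||Y|/(4\lambda)$ pairs in $X\times Y$ are non-adjacent, then $\min\{|X|,|Y|\}\le4\lambda^2$.
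\end{lemma}

\begin{proof}
We may assume that $X$ and $Y$ are nonempty. The vector $w=\one_X/|X|-\one_Y/|Y|$ has $(Mw)_x=1$, so (\ref{eq:cs}) gives
$$\frac1\lambda\le w^TMw\le\Big(1+\frac{\lambda}{|X|}\Big)+\Big(1+\frac{\lambda}{|Y|}\Big)-2\Big(1-\frac1{4\lambda}\Big)\le\frac{2\lambda}{\min\{|X|,|Y|\}}+\frac1{2\lambda}.$$
Rearranging proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $G$ be the given graph. Put $\lambda=d^\gamma$ and $a=1/\gamma-2$, so that $a>8$ and $d=\lambda^{a+2}$. We seek a clique of size $d^{1-4\gamma}=\lambda^{a-2}$. All asymptotics are as $d\to\infty$ with $\gamma$ fixed.

\medskip\noindent\textbf{Step 1.} Let $z$ be a vertex of degree $n_0\ge d$, and let $G_0=G[N(z)]$ have density $p_0$. Taking $x=z$ and $w=\one_{N(z)}$ in (\ref{eq:cs}) gives $n_0^2\le\lambda(p_0n_0^2+\lambda n_0)$. Thus $p_0\ge1/\lambda-\lambda/n_0\ge1/(2\lambda)$.

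\medskip\noindent\textbf{Step 2.} First take $q=a/(a-2)<4/3$. As $2-q>2/3$, some $\beta<1/2$ satisfies (\ref{eq:param}). Lemma~\ref{lem:dens} gives an induced subgraph $G_1$ of $G_0$ with $n_1\ge(2\lambda)^{-1/(1-\beta)}d$ vertices. Since $1/(1-\beta)<2$, we have $n_1/\lambda^a\to\infty$. Since $2q=a(q-1)$, the density of $G_1$ is at least
$$1-C(\lambda^a/n_1)^{q-1}\ge1/2.$$

Next, apply Lemma~\ref{lem:dens} to $G_1$ with the new values $q=(a+1)/(a-2)<3/2$ and $\beta=1/(4-2q)<1$. These satisfy (\ref{eq:param}), because $2\beta(2-q)=1$ and $(1+\beta)(2-q)=5/2-q>1$. We get an induced subgraph $G_2$ with $n_2=\Omega(n_1)$ vertices, so $n_2/\lambda^a\to\infty$. This time $2q+1=a(q-1)$, so the density of $G_2$ is at least
$$1-C\lambda^{-1}(\lambda^a/n_2)^{q-1}=1-o(1/\lambda).$$

\medskip\noindent\textbf{Step 3.} Let $W$ be the set of vertices of $G_2$ whose degree in $G_2$ is at least $n_2-n_2/(8\lambda)$. By Markov's inequality, $|W|\ge n_2/2$. Fix $x\in W$. Let $X$ be its neighbourhood in $G_2$, and let $Y$ be the set of its non-neighbours in $W\setminus\{x\}$. Then $|X|\ge n_2/2>4\lambda^2$, and each vertex of $Y$ misses at most $n_2/(8\lambda)\le|X|/(4\lambda)$ vertices of $X$. Lemma~\ref{lem:split} shows that $|Y|\le4\lambda^2$. As this holds for every $x\in W$, the greedy algorithm finds a clique in $W$ of size at least
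\[\frac{|W|}{4\lambda^2+1}\ge\frac{n_2}{10\lambda^2}\ge\lambda^{a-2}.\qedhere\]
\end{proof}

For the corollary on cuts we quote two results about an $n$-vertex graph $G$; neither is used above. Erd\H{o}s, Gy\'arf\'as and Kohayakawa \cite{EGyK} proved that $\surp(G)\ge n/6$ if $G$ has no isolated vertices. Janzer, Tomon and Yip \cite[Theorem 1.8]{JTY} proved that if $0\le k<n$ is an integer and every induced subgraph on at least $n-k$ vertices has an eigenvalue at most $-\lambda$, then $\surp(G)\ge k\lambda/4$.

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Suppose that $G$ has $m$ edges and $\surp(G)<m^{1/2+\eps}$. After isolated vertices are discarded, $G$ has $n\le6m^{1/2+\eps}$ vertices. Put $k=\lfloor m/(2n)\rfloor$ and $\lambda=m^{3\eps}$. Then $k\lambda/4=\Omega(m^{1/2+2\eps})$ exceeds $\surp(G)$, so some induced subgraph on at least $n-k$ vertices has no eigenvalue below $-\lambda$. This subgraph has at least $m-kn\ge m/2$ edges, and so its average degree is at least $m/n\ge d:=m^{1/2-2\eps}$. We have $\lambda=d^\gamma$ for $\gamma=6\eps/(1-4\eps)<1/10$. Theorem~\ref{thm:clique} now gives a clique of size at least $d/\lambda^4=m^{1/2-14\eps}\ge m^{1/2-\delta}$, a contradiction.
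\end{proof}

\section{Further directions}

Our proof of Theorem~\ref{thm:clique} loses a factor of up to $\lambda^2$ in Step 2 and another $\lambda^2$ in Step 3. The second loss cannot be avoided, up to logarithms, as the complement of a random graph of average degree $\lambda^2$ shows. The first may be an artefact. We end with the polynomial form of a conjecture of Yang and Koolen, raised in \cite[Section 12]{JMTZ}.

\begin{question}
Is there $\gamma>0$ such that every graph of average degree $d\geq1$ with $|\lambda_n|\le d^\gamma$ has a clique of size $\Omega(d/\lambda_n^2)$?
\end{question}

\end{document}
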